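\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\begin{document}

\title[Stable spheres and total mass]{Stable constant mean curvature spheres and the total mass of an initial data set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
D.~Christodoulou and S.-T.~Yau proposed the Hawking mass of a stable constant mean curvature sphere as a quasi-local mass. We construct asymptotically flat metrics on $\mathbb{R}^3$ with nonnegative scalar curvature and no horizons in which this quantity exceeds the total mass by an arbitrarily large factor. The spheres in these examples are long and thin, and we prove that this is necessarily so. If a stable constant mean curvature sphere is not thin, and its area exceeds a fixed multiple of the square of the total mass, then its Hawking mass is at most the total mass. The constants depend neither on the metric nor on the position of the sphere.
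\end{abstract}
\maketitle

\section{Introduction}

In this paper, we ask what the total mass of an initial data set, with no further information on the metric, says about its stable constant mean curvature spheres.

The Hawking mass of a closed surface $\Sigma$ with mean curvature $H$ is
\[m_H(\Sigma) = \sqrt{\frac{|\Sigma|}{16\pi}} \, \Big( 1 - \frac{1}{16\pi} \int_\Sigma H^2 \Big).\]
D.~Christodoulou and S.-T.~Yau \cite{CY} showed that every stable constant mean curvature sphere satisfies
\begin{equation}
\label{CY}
H^2 \, |\Sigma| + \frac{2}{3} \int_\Sigma (R + |\mathring{A}|^2) \leq 16\pi,
\end{equation}
where $R$ is the ambient scalar curvature and $\mathring{A}$ is the trace-free second fundamental form. Thus $m_H(\Sigma) \geq 0$ if $R \geq 0$. A quasi-local mass should also be bounded above by the total mass, at least outside of black holes. G.~Huisken and T.~Ilmanen \cite{HI} proved such a bound for connected surfaces that minimize area among all surfaces enclosing them. This is a global condition, and it does not follow from stability. We refer to \cite{Bray, MWX, Sun} for further results on the Hawking mass of constant mean curvature surfaces, and to \cite{near.infinity} for upper bounds in the asymptotic region.

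In a given manifold, sufficiently large stable constant mean curvature spheres are well understood. G.~Huisken and S.-T.~Yau \cite{HY} constructed the canonical foliation, and J.~Qing and G.~Tian \cite{QT} characterized its leaves. S.~Brendle and M.~Eichmair \cite{BE} found that the existence of outlying spheres depends on the sign of the scalar curvature. Spheres that meet a fixed compact set were studied in \cite{EM, CCE}, and global uniqueness theorems were obtained in \cite{CE, CESY}. In all of these results, the meaning of ``sufficiently large'' depends on the metric. Here, we measure size against the mass alone.

Throughout, $(M,g)$ is a complete, connected three-manifold with one end, in which $g_{ij} - \delta_{ij} = O(|x|^{-1})$ with corresponding estimates for two derivatives. We assume that $R$ is nonnegative and integrable, that $\partial M$ is minimal or empty, and that $M$ contains no other closed minimal surfaces. In other words, $M$ is the region outside of all horizons. We denote its ADM mass by $m$. Surfaces are embedded in the interior of $M$, and $H$ is the sum of the principal curvatures. Stability refers to variations that preserve the enclosed volume.

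Our first theorem shows that the total mass does not control the quasi-local mass of Christodoulou and Yau, not even up to a constant.

\begin{theorem}
\label{thm1}
Let $\Lambda > 0$. There is a metric on $\mathbb{R}^3$ with $R \geq 0$ and without closed minimal surfaces, isometric to a Schwarzschild metric of mass $m>0$ outside of a compact set, that admits a stable constant mean curvature sphere $\Sigma$ with $m_H(\Sigma) \geq \Lambda \, m$.
\end{theorem}

In particular, Bartnik's mass \cite{Bartnik} of the region bounded by such a sphere can be smaller by any given factor than its variant defined with outer-minimizing extensions. See \cite{Jauregui} for a comparison of the two definitions.

The spheres in Theorem \ref{thm1} are long and thin. To quantify this, we put
\[\tau(\Sigma) = \min \{ 1, |\Sigma| / \diam(\Sigma)^2 \},\]
where the diameter is intrinsic. Our second theorem shows that thinness is the only obstruction.

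\begin{theorem}
\label{thm2}
There are universal constants $c>0$ and $N>0$ such that every stable constant mean curvature sphere $\Sigma$ in $(M,g)$ satisfies
\[m \geq \min \big\{ m_H(\Sigma), \; c \, \tau(\Sigma)^N \, |\Sigma|^{1/2} \big\}.\]
Moreover, $\tau(\Sigma) \geq H^2 \, |\Sigma| / 72$.
\end{theorem}

\begin{corollary}
\label{cor}
For every $\varepsilon \in (0,1)$ there is a constant $C$, depending only on $\varepsilon$, with the following property. Let $\Sigma$ be a stable constant mean curvature sphere in $(M,g)$ of area $4\pi r^2 \geq C m^2$. Then either $\tau(\Sigma) \leq \varepsilon$ and $H^2 \, |\Sigma| \leq 72 \, \varepsilon$, or else
\[0 \leq m_H(\Sigma) \leq m, \qquad 0 \leq 16\pi - H^2 \, |\Sigma| \leq \frac{32\pi m}{r}, \qquad \int_\Sigma (R + |\mathring{A}|^2) \leq \frac{48\pi m}{r}.\]
\end{corollary}

Thus, as $|\Sigma|/m^2 \to \infty$ along any sequence of manifolds and stable spheres, $H^2 \, |\Sigma|$ can accumulate only at $0$ and $16\pi$. Both values occur, the first by Theorem \ref{thm1}. The sphere may be outlying, it may enclose the center of the manifold, or it may pass through it. The bound $m_H(\Sigma) \leq m$ is attained by the centered spheres in Schwarzschild.

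These results are estimates, and they do not give uniqueness. We do not treat surfaces of higher genus, and our exponent $N$ is certainly not optimal.

The proof of Theorem \ref{thm2} has two steps, since there is no control on the ambient metric near $\Sigma$. We first show that stability implies an intrinsic isoperimetric inequality on $\Sigma$. The argument uses test functions that go back to A.V.~Pogorelov \cite{Pogorelov}; see also \cite{Castillon}, and see \cite{Xu} for related inequalities when $-\Delta + K$ is nonnegative on all functions. We then bound from below the area of every surface that encloses $\Sigma$, by following minimal capillary surfaces on $\Sigma$ as their contact angle increases. This step is modeled on the proof of the extrinsic Penrose inequality by M.~Eichmair and T.~Koerber \cite{EK}; see also \cite{Bray, Li}. We take from \cite{EK} the idea of varying each component with its own speed. To prove Theorem \ref{thm1}, we place a long sphere inside a bent tube that is foliated by totally geodesic spheres of small area. We close up the tube using the collars of C.~Mantoulidis and R.~Schoen \cite{MS}.

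\section{An isoperimetric inequality for stable spheres}

We write $K$ for the Gauss curvature of a surface and $k$ for the geodesic curvature of its boundary, with $k>0$ for a flat disk.

\begin{lemma}
\label{parallel}
Let $F$ be a compact connected surface with nonempty smooth boundary. Let $\rho = \dist(\cdot,\partial F)$, let $0 < T \leq \max \rho$, and let $f = (1-\rho/T)_+$. Then
\[\int_F (|\nabla f|^2 + K f^2) + \int_{\partial F} k \leq \frac{2 \, |\partial F|}{T} - \frac{|\{\rho < T\}|}{T^2}.\]
For $T = \max \rho$, the right-hand side is at most $|\partial F|^2/|F|$.
\end{lemma}

\textbf{Proof.}
We use the results of F.~Fiala and P.~Hartman on parallel curves; see \cite{Hartman} and \cite[Chapter 4]{SST}. For almost every $r \in (0,T)$, the set $F_r = \{\rho \leq r\}$ has piecewise smooth boundary. The length $\ell(r)$ of $\{\rho = r\}$ agrees almost everywhere with a function of bounded variation that has initial value $|\partial F|$ and whose derivative has nonpositive singular part. Moreover,
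\[\ell'(r) \leq 2\pi \chi(F_r) - \int_{F_r} K - \int_{\partial F} k \qquad \text{almost everywhere.}\]
Each component of $F_r$ has a boundary curve in $\partial F$ and another in $\{\rho = r\}$. Hence $\chi(F_r) \leq 0$. Let $\phi(r) = (1-r/T)^2$. Since $\phi' \leq 0$, we obtain
\begin{align*}
\int_F K f^2 + \int_{\partial F} k
&= -\int_0^T \phi'(r) \, \Big( \int_{F_r} K + \int_{\partial F} k \Big) \, dr \\
&\leq \int_0^T \phi' \, d\ell = \frac{2 \, |\partial F|}{T} - \frac{2 \, |\{\rho<T\}|}{T^2}.
\end{align*}
Adding $\int_F |\nabla f|^2 = |\{\rho<T\}|/T^2$ gives the first assertion. The second follows by maximizing $2 \, |\partial F|/T - |F|/T^2$ over $T>0$. \\

Let $\Sigma$ be a stable constant mean curvature sphere. By the Gauss equation,
\begin{equation}
\label{gauss}
|A|^2 + \Ric(\nu,\nu) = \frac{1}{2} \, R - K + \frac{3}{4} \, H^2 + \frac{1}{2} \, |\mathring{A}|^2.
\end{equation}
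Since $R \geq 0$, stability implies that
\begin{equation}
\label{Q}
Q(f) := \int_\Sigma (|\nabla f|^2 + K f^2) \geq 0 \qquad \text{whenever } \int_\Sigma f = 0.
\end{equation}
This is the only property of $\Sigma$ that we use in this section.

\begin{proposition}
\label{isoperimetric}
There are universal constants $c_1 \in (0,1)$ and $N_1>0$ such that, with $\kappa = c_1 \, \tau(\Sigma)^{N_1}$, every smooth domain $D \subset \Sigma$ satisfies
\begin{equation}
\label{iso}
|\partial D|^2 \geq \kappa \, \min \{ |D|, |\Sigma \setminus D| \}.
\end{equation}
\end{proposition}

By scaling, we may assume that $|\Sigma| = 1$. Let $T_0 = (80\pi)^{-1/2}$.

\begin{lemma}
\label{lower}
If $f$ is Lipschitz and $0 \leq f \leq 1$, then $Q(f) \geq -40\pi \int_\Sigma f$.
\end{lemma}

\textbf{Proof.}
We may assume that $Q(f)<0$. Let $\psi = 1+f$. By a lemma of J.~Hersch \cite{Hersch}, there is a conformal diffeomorphism $X: \Sigma \to S^2 \subset \mathbb{R}^3$ with $\int_\Sigma \psi X = 0$. By (\ref{Q}),
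\[0 \leq \sum_{i=1}^3 Q(\psi X_i) = Q(\psi) + \int_\Sigma \psi^2 \, |\nabla X|^2 \leq 4\pi + 2 \int_\Sigma K f + Q(f) + 32\pi.\]
Hence $2\int_\Sigma K f \geq -36\pi$. Let $\bar{f} = \int_\Sigma f \in [0,1]$. Then
\[0 \leq Q(f - \bar{f}) = Q(f) - 2 \bar{f} \int_\Sigma K f + 4\pi \bar{f}^2 \leq Q(f) + 40\pi \bar{f},\]
as claimed. \\

Let $\Gamma \subset \Sigma$ be a smooth simple closed curve of length $\ell$, and let $D_1$ and $D_2$ be its two sides. Let $R_i$ be the maximum of $\dist(\cdot,\Gamma)$ on $D_i$. Given $T_i \in (0,R_i]$, let $v_i$ be the area of $\{x \in D_i: \dist(x,\Gamma) < T_i\}$, and define $f = (1 - \dist(\cdot,\Gamma)/T_i)_+$ on $D_i$. We apply Lemma \ref{parallel} to $D_1$ and $D_2$. The boundary terms cancel, and
\[Q(f) \leq \sum_{i=1}^2 \Big( \frac{2\ell}{T_i} - \frac{v_i}{T_i^2} \Big).\]
If $T_1, T_2 \leq T_0$, then Lemma \ref{lower} gives $Q(f) \geq -\frac{1}{2} \sum_i v_i/T_i^2$. Therefore,
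\begin{equation}
\label{curve}
\frac{v_1}{T_1^2} + \frac{v_2}{T_2^2} \leq 4\ell \, \Big( \frac{1}{T_1} + \frac{1}{T_2} \Big) \qquad \text{if $T_1,T_2 \leq T_0$ or if $Q(f) \geq 0$.}
\end{equation}

\begin{lemma}
\label{noncollapsing}
There are universal constants $c_2, N_2 > 0$ such that every geodesic ball of radius $T_0$ in $\Sigma$ has area at least $c_2 \, \tau(\Sigma)^{N_2}$.
\end{lemma}

\textbf{Proof.}
Fix $p \in \Sigma$. Let $\rho = \dist(\cdot,p)$ and $v(r) = |\{\rho<r\}|$. We call an interval $[r,r+T]$ good if $r \geq 5T$ and if either $3T \leq T_0$ or $Q$ is nonnegative on all functions supported in $\{|\rho - r| < 5T\}$. We claim that
\begin{equation}
\label{growth}
v(r+T) \leq 73 \, v(r) \qquad \text{if $[r,r+T]$ is good.}
\end{equation}
Choose a smooth function $u$ with $|u-\rho| \leq T/4$ and $|\nabla u| \leq 2$. By the coarea formula, $u$ has a regular value in $(r-T,r-T/4)$ whose level set has length at most $3v(r)/T$. This level set lies in $\{r - 5T/4 \leq \rho \leq r\}$. Every point $x$ with $r \leq \rho(x) < r+T$ is separated from $p$ by one of its components $\Gamma$. A minimizing geodesic from $p$ to $x$ crosses $\Gamma$, so $\dist(x,\Gamma) < 3T$.

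For each such component, let $D_1$ be the side that contains $p$. Then $R_1 \geq 3T$, and we may apply (\ref{curve}) with $T_1 = T_2 = \min\{R_2,3T\}$. It follows that the points of $D_2$ within distance $3T$ of $\Gamma$ have area at most $24 \, |\Gamma| \, T$. Summation over the components gives (\ref{growth}).

Let $t = T_0/5$, and let $n \geq 3$ be the least integer with $2^n t > \diam(\Sigma)$. Consider the dyadic subintervals of $[0,2^n t]$ of length $2^j t$, where $0 \leq j \leq n$. By (\ref{Q}), $Q$ cannot be negative on two functions with disjoint supports. Hence, for each $j$, at most $15$ of these intervals fail to be good: the first five, and at most ten consecutive ones. For $j=0$, only the first five fail. Consequently, the maximal good dyadic intervals partition $[5t,2^n t]$. Each of them has a parent that is not good, so there are at most $30n$ of them. By (\ref{growth}),
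\[1 = v(2^n t) \leq 73^{30n} \, v(T_0).\]
Since $2^n$ is bounded by a universal multiple of $\tau(\Sigma)^{-1/2}$, the assertion follows. \\

\textbf{Proof of Proposition \ref{isoperimetric}.}
Let $\eta = c_2 \, \tau(\Sigma)^{N_2}$, where we may assume that $c_2<1$. Let $\Gamma$ be a simple closed curve, labeled so that $R_1 \leq R_2$, and let $T_i = \min\{R_i,T_0\}$. By Lemma \ref{noncollapsing}, $v_1+v_2 \geq \eta$. Hence (\ref{curve}) gives
\[\ell \geq 10\pi \, \eta \, T_1 \qquad \text{and} \qquad v_1 \leq 8 \, \ell \, T_1.\]
If $R_1 \leq T_0$, then $v_1 = |D_1|$ and $\ell^2 \geq \eta \, |D_1|$. Otherwise, $T_1 = T_0$ and $\ell^2 \geq \eta^2$. In both cases, the smaller side of $\Gamma$ has area at most $\eta^{-2} \ell^2$.

For a general domain $D$, either $D$ or its complement is the sum modulo $2$ of the smaller sides of the components of $\partial D$. This proves (\ref{iso}) with $\kappa = \eta^2$.

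\section{Minimal capillary surfaces}

By \cite[Lemma 4.1]{HI}, $M$ is diffeomorphic to the complement in $\mathbb{R}^3$ of finitely many open balls $B_i$ with disjoint closures. We extend $g$ smoothly to $\mathbb{R}^3$. Let $\Sigma$ be a sphere in the interior of $M$, and let $\Omega \subset \mathbb{R}^3$ be the ball that it bounds. We compute $H$ with respect to the normal pointing out of $\Omega$.

We call a bounded set $E \subset \mathbb{R}^3$ of finite perimeter admissible if $E \supset \Omega$ and if each $B_i$ is either contained in $E$ or disjoint from $E$. Let $a$ denote the least perimeter of an admissible set.

\begin{proposition}
\label{enclosing}
Suppose that $H \leq h$ for some constant $h>0$, and that $\Sigma$ satisfies (\ref{iso}) with $\kappa \in (0,1]$. Then
\[a \geq \min \Big\{ \frac{|\Sigma|}{4}, \frac{\kappa^3}{(500 \, h)^2} \Big\}.\]
\end{proposition}

We assume for the rest of this section that $a < |\Sigma|/4$. For an admissible set $E$, let $s(E) = |\partial^* E \cap \Sigma|$ and $b(E) = |\partial^* E \setminus \Sigma|$. For $\beta \in [1/2,1]$, we define
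\[\Phi(\beta) = \inf \{ b(E) + \beta \, s(E): \text{$E$ is admissible} \}.\]
The function $\Phi$ is concave, and $\Phi \leq a$. The infimum is attained, since the functional is lower semicontinuous and large coordinate spheres are mean convex.

Let $\beta = \cos \theta$ with $\theta \in (0,\pi/3)$, and let $E$ be a minimizer. We write $s = s(E)$ and $b = b(E)$. Then
\begin{equation}
\label{basic}
b \leq a, \qquad s \leq 2a < |\Sigma|/2, \qquad b+s \geq a.
\end{equation}
By the regularity theory for capillary problems \cite{Taylor, DM}, the closure $F$ of $\partial E \setminus \Sigma$ is a smooth compact minimal surface that meets $\Sigma$ along its boundary at the angle $\theta$. By the regularity theory for the obstacle problem (see \cite[Theorem 1.3]{HI}) and the maximum principle, a component of $F$ that touches some $\partial B_i$ coincides with it. This cannot happen, for we could decrease the functional by adding or removing $B_i$. Since $M$ contains no other closed minimal surfaces, every component $F_j$ of $F$ has nonempty boundary. By (\ref{basic}), $F$ is not empty. In particular, $s>0$. Let $b_j = |F_j|$ and $\ell_j = |\partial F_j|$.

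\begin{lemma}
\label{lengths}
We have $\ell_j^2 \geq \kappa \, \min\{b_j,s\}$ for every $j$, and $\sum_j \ell_j^2 \geq \kappa \, s$.
\end{lemma}

\textbf{Proof.}
The complement of $\Omega$ is simply connected. Hence $F_j$ cuts off from it a bounded region $W_j$ with $\partial W_j = F_j \cup D_j$, where $D_j \subset \Sigma$ and $\partial D_j = \partial F_j$. The complement of $E$ is connected, since filling in a bounded component would decrease the functional. It follows that the regions $W_j$ are disjoint and that their union is $E \setminus \Omega$. Therefore,
\[s + \sum_j |D_j| = |\Sigma|.\]
Comparison with $E \setminus W_j$ gives $b_j \leq |D_j|$. Since $|\Sigma \setminus D_j| \geq s$, the first assertion follows from (\ref{iso}).

If $|D_j| > |\Sigma|/2$ for some $j$, then $\ell_j^2 \geq \kappa \, s$. Otherwise, $\sum_j \ell_j^2 \geq \kappa \, (|\Sigma| - s) \geq \kappa \, s$. \\

If $\Phi$ is differentiable at $\beta$, then every minimizer has $s = \Phi'(\beta)$ and $b = \Phi(\beta) - \beta \, \Phi'(\beta)$. We may therefore regard $s$ and $b$ as functions of $\theta$. The function $s$ is nondecreasing, and
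\begin{equation}
\label{db}
db = -\cos \theta \, ds
\end{equation}
in the sense of measures.

\begin{lemma}
\label{ode}
For almost every $\theta \in (0,\pi/3)$, we have
\begin{equation}
\label{ode1}
s'(\theta) \geq \frac{\kappa s}{2\pi + h \sqrt{\kappa s}}
\end{equation}
and
\begin{equation}
\label{ode2}
s'(\theta) \geq \frac{b}{\sin \theta + 2ha/\sqrt{\kappa s}}.
\end{equation}
\end{lemma}

\textbf{Proof.}
Suppose that $\Phi$ is twice differentiable at $\beta$. Given $f \in C^\infty(F)$, we deform $E$ by a flow that preserves $\Sigma$ and the balls $B_i$, and that has outward normal speed $f$ along $F$. The first variation of $s$ is $-\int_{\partial F} f/\sin \theta$. The second variation of $b + \beta s$ is
\[I(f) = \int_F \Big( |\nabla f|^2 + \big( K - \tfrac{1}{2} R - \tfrac{1}{2} |A|^2 \big) f^2 \Big) + \int_{\partial F} \Big( k + \frac{H}{\sin \theta} \Big) f^2,\]
where $K$, $A$, and $k$ refer to $F$, while $H$ refers to $\Sigma$. This is the formula of \cite{RS}, rewritten using the Gauss equation as in \cite{Li}. We use the deformed set at time $t$ as a competitor for $\Phi(\beta+t)$. This gives
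\[\Phi''(\beta) \leq I(f) - \frac{2}{\sin \theta} \int_{\partial F} f.\]
By approximation, this holds for Lipschitz functions as well.

On $F_j$, let $f_j$ be either the constant $1$ or the function from Lemma \ref{parallel} with $T = \max \rho$. Then $f_j = 1$ on $\partial F_j$ and
\[I(f_j) \leq q_j + \frac{h \, \ell_j}{\sin \theta}.\]
Here, $q_j = 2\pi$ in the first case by the Gauss--Bonnet theorem, and $q_j = \ell_j^2/b_j$ in the second case. We take $f = \sum_j c_j f_j$ and optimize over the constants $c_j$. Since $s'(\theta) = -\sin \theta \, \Phi''(\beta)$, we obtain
\[s'(\theta) \geq \sum_j \frac{\ell_j^2}{q_j \sin \theta + h \, \ell_j}.\]

The function $x \mapsto x/(2\pi + h\sqrt{x})$ is increasing and subadditive. Hence the choice $q_j = 2\pi$ and Lemma \ref{lengths} give (\ref{ode1}). For $q_j = \ell_j^2/b_j$, the $j$-th term equals $b_j/(\sin \theta + h \, b_j/\ell_j)$. By Lemma \ref{lengths} and (\ref{basic}),
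\[\frac{b_j}{\ell_j} \leq \frac{1}{\sqrt{\kappa}} \, \max \Big\{ \sqrt{b_j}, \frac{b_j}{\sqrt{s}} \Big\} \leq \frac{2a}{\sqrt{\kappa s}}.\]
Summation over $j$ gives (\ref{ode2}). \\

\textbf{Proof of Proposition \ref{enclosing}.}
Let $\eta = h \sqrt{a/\kappa}$ and suppose, for a contradiction, that $\eta \leq \kappa/500$. By (\ref{db}) and (\ref{ode2}),
\[d(b \sin \theta) = \cos \theta \, (b \, d\theta - \sin \theta \, ds) \leq \frac{2ha}{\sqrt{\kappa}} \, \frac{s'(\theta)}{\sqrt{s}} \, d\theta.\]
We have $b \sin \theta \to 0$ as $\theta \to 0$. Since $s$ is positive, nondecreasing, and at most $2a$, integration gives $b \sin \theta \leq 4\sqrt{2} \, \eta \, a$. Thus, for almost every $\theta \in (\pi/6,\pi/3)$,
\[b \leq 12 \, \eta \, a \leq a/2 \qquad \text{and} \qquad s \geq a-b \geq a/2.\]
Note that $h \sqrt{\kappa a/2} \leq \kappa \eta \leq 1$. Hence (\ref{ode1}) gives $s'(\theta) \geq \kappa a/15$ on this interval. Using (\ref{db}) again, we conclude that
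\[12 \, \eta \, a \geq \int_{\pi/6}^{\pi/3} \cos \theta \, s'(\theta) \, d\theta \geq \frac{\sqrt{3}-1}{2} \, \frac{\kappa a}{15} \geq \frac{\kappa a}{41}.\]
This contradicts $\eta \leq \kappa/500$.

\section{Proof of Theorem \ref{thm2}}

Let $\Sigma$ be a stable constant mean curvature sphere of area $4\pi r^2$. Let $w = H^2 \, |\Sigma|/16\pi$, so that $m_H(\Sigma) = r(1-w)/2$. By (\ref{CY}), $w \leq 1$. We apply Proposition \ref{enclosing} with $h^2 = 16\pi/|\Sigma|$ and with $\kappa$ as in Proposition \ref{isoperimetric}. This gives
\[a \geq x_0 \, |\Sigma|, \qquad \text{where } x_0 = \frac{\kappa^3}{16\pi \cdot 500^2}.\]

We now use the results of Huisken and Ilmanen. Take the strictly minimizing hull of $\Omega$ in $\mathbb{R}^3$. As long as its closure meets the closure of a ball $B_i$ that has not been included, we add that ball and take the hull again, as in \cite[Section 6]{HI}. The resulting set is admissible, and its boundary $\Sigma'$ is a connected outer-minimizing surface of class $C^{1,1}$. The mean curvature of $\Sigma'$ vanishes almost everywhere on $\Sigma' \setminus \Sigma$ and equals $H$ almost everywhere on $\Sigma' \cap \Sigma$. With $x = |\Sigma'|/|\Sigma| \geq x_0$, we therefore have
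\[m_H(\Sigma') \geq \frac{r}{2} \, \sqrt{x} \, \big( 1 - w \min\{x,1\} \big) \geq 0.\]
The weak inverse mean curvature flow starting from $\Sigma'$ gives $m \geq m_H(\Sigma')$; see \cite[Sections 5--7 and p.~426]{HI}.

If $x \geq 1$, it follows that $m \geq m_H(\Sigma)$. If $x \leq 1$, we use that $y \mapsto y - w y^3$ is concave on $[\sqrt{x_0},1]$. In either case,
\[m \geq \frac{r}{2} \, \min \big\{ 1-w, \sqrt{x_0} \, (1 - w x_0) \big\} \geq \min \Big\{ m_H(\Sigma), \frac{r}{4} \sqrt{x_0} \Big\}.\]
Since $\kappa = c_1 \, \tau(\Sigma)^{N_1}$, this is the first assertion.

For the second assertion, note that $\Sigma$ contains two disjoint open geodesic balls of radius $\diam(\Sigma)/2$. One of them is stable with respect to all compactly supported variations. When $R \geq 0$, every point of such a domain has distance at most $4\pi/(3|H|)$ from its boundary \cite[Theorem 1]{Rosenberg}. Hence $H^2 \diam(\Sigma)^2 \leq 64\pi^2/9 \leq 72$. Since also $H^2 \, |\Sigma| \leq 16\pi \leq 72$, we obtain $\tau(\Sigma) \geq H^2 \, |\Sigma|/72$. This proves Theorem \ref{thm2}. \\

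To deduce Corollary \ref{cor}, choose $C$ so that $c \, \varepsilon^N \sqrt{C} > 1$. If $\tau(\Sigma) > \varepsilon$, then $c \, \tau(\Sigma)^N \, |\Sigma|^{1/2} > m$, and hence $m_H(\Sigma) \leq m$. The remaining estimates follow from this and (\ref{CY}).

\section{Proof of Theorem \ref{thm1}}

We begin with a flat strip of width one that contains a long circular arc.

\begin{lemma}
\label{strip}
Let $L \geq 5$ and $H \in (0,1/2)$. There are a smooth positive function $\varphi(z,t)$ on $[0,1] \times \mathbb{R}$ and an embedded curve $\sigma$ in $[0,1) \times \mathbb{R}$ with the following properties:
\begin{itemize}
\item $\varphi$ is affine in $z$, and $\varphi = 1$ when $|t|$ is large.
\item In the flat metric $dz^2 + \varphi^2 dt^2$, the curve $\sigma$ has length $2L$ and constant geodesic curvature $H$.
\item $\sigma$ meets $\{z=0\}$ only at its endpoints, where it is orthogonal to this line. We have $\varphi(\cdot,t) = 1$ for $t$ near the two corresponding values.
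\end{itemize}
\end{lemma}

\textbf{Proof.}
Let $\chi: [0,\infty) \to [0,1]$ be smooth, with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,\infty)$. We solve
\[\psi' = H + \chi \, \frac{\sin \psi}{2(1-Y)}, \qquad Y' = \cos \psi, \qquad \psi(0) = Y(0) = 0\]
for functions of a parameter $u \geq 0$. For $u \geq 1/2$, the function $(1-Y) \sin^2 \psi$ is nondecreasing as long as $\psi \leq \pi/2$. Hence $Y$ stays away from $1$ until $\psi$ reaches $\pi/2$. This happens at some $u_1<4$, since $Y' \geq 1/2$ while $\psi \leq \pi/3$, and $\psi' \geq \sqrt{3}/4$ once $\psi \geq \pi/3$ and $u \geq 1/2$.

We modify $\psi$ in a small neighborhood of $u_1$ and continue it by the constant $\pi/2$, keeping $Y' = \cos \psi$. We can arrange that $\psi$ is smooth and that, on $(0,L]$,
\[Y<1, \qquad 0 \leq \psi' < H + \frac{\sin \psi}{1-Y}, \qquad \text{and} \qquad \sin \psi > H \text{ wherever } \psi' < H.\]
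Let $t(u) = \int_0^u \sin \psi$, and define
\[\varphi(z,t(u)) = 1 + \frac{(z - Y(u)) \, (H - \psi'(u))}{\sin \psi(u)}.\]
The inequalities above show that $\varphi>0$ for $0 \leq z \leq 1$. We have $\varphi=1$ for $u \leq 1/4$, and we put $\varphi = 1$ for $t \leq 0$.

Along the curve $u \mapsto (Y(u),t(u))$, we have $\varphi = 1$. Thus the curve has unit speed and makes the angle $\psi$ with $\partial_z$. Its geodesic curvature is
\[\psi' + \frac{\partial_z \varphi}{\varphi} \, \sin \psi = H.\]
Near $u=L$, the function $Y$ is constant and $\varphi$ is independent of $t$. We complete the construction by reflection across $\{t = t(L)\}$. \\

The cross-section of our tube is a thin capsule. Define $\omega: [0,\infty) \to [0,1]$ by $\omega(0)=0$ and
\[\omega'(x) = \begin{cases} \exp \big( -x^2/(\lambda^2-x^2) \big) & \text{if } x<\lambda, \\ 0 & \text{if } x \geq \lambda, \end{cases}\]
where $\lambda$ is determined by $\omega(\lambda)=1$. Note that $-\omega''/\omega \geq 2\omega'/\lambda^2$. For small $\varepsilon>0$, consider the smooth cap
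\[dy^2 + f(y)^2 \, d\vartheta^2, \qquad f(y) = \varepsilon \, \omega(y/\varepsilon), \qquad 0 \leq y \leq \lambda \varepsilon.\]
We attach two such caps to a flat cylinder of radius $\varepsilon$ so as to obtain a metric $\gamma$ on $S^2$ of area $2\pi\varepsilon$. Let $z: S^2 \to [0,1]$ be the smooth, rotationally invariant function for which $\{z \leq z_0\}$ is a disk of area $2\pi\varepsilon z_0$. On the cylinder, $\gamma = dz^2 + \varepsilon^2 d\vartheta^2$. On the first cap, $\varepsilon z = \int_0^y f$ and $\Delta z = 2f'/\varepsilon$. Consequently,
\begin{equation}
\label{capsule}
|\Delta z| \leq \lambda^2 \, \varepsilon \, K_\gamma \qquad \text{and} \qquad 0 \leq K_\gamma \leq C \varepsilon^{-2}
\end{equation}
on $S^2$, with $K_\gamma>0$ on the open caps.

\begin{lemma}
\label{tube}
Let $L \geq 5$. There is $H \in (0,1/2)$ such that, for all small $\varepsilon>0$, the metric $g_0 = \gamma + \varphi(z,t)^2 \, dt^2$ on $S^2 \times \mathbb{R}$ has scalar curvature at least $K_\gamma$ and admits a strictly stable sphere $\Sigma_0$ of constant mean curvature $H$ with
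\[3\pi \varepsilon L \leq |\Sigma_0| \leq 6\pi \varepsilon L.\]
\end{lemma}

\textbf{Proof.}
The function $\varphi$ from Lemma \ref{strip} does not depend on $\varepsilon$. By (\ref{capsule}), the scalar curvature $2K_\gamma - 2\varphi^{-1} \, \partial_z \varphi \, \Delta z$ of $g_0$ is at least $K_\gamma$ when $\varepsilon$ is small.

Over the cylindrical part of $S^2$, the metric $g_0$ is the product of the flat strip with a circle. There, we let $\Sigma_0$ be the product of $\sigma$ with this circle. This part of $\Sigma_0$ is flat, has mean curvature $H$, and satisfies $|A|^2 + \Ric(\nu,\nu) = H^2$. For small $\varepsilon$, it does not reach the cap at $z=1$.

Near each end of $\sigma$, we have $g_0 = \gamma + dt^2$. We close up $\Sigma_0$ with a rotationally symmetric graph over the cap at $z=0$ whose angle of inclination $\psi$ is given by
\[\sin \psi = H \, \varepsilon z/f.\]
This graph is smooth at the pole. It continues the first part smoothly, since $\sin \psi = Hz$ near the ends of $\sigma$. Its principal curvatures are $(\sin \psi)'$ and $f' \sin \psi/f$, and their sum is $H$. Since $\varepsilon z \leq y f$ and $y f' \leq f$, both lie in $[0,H]$. Hence $\Sigma_0$ has nonnegative Gauss curvature. Moreover, on the two graphs,
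\[\Ric(\nu,\nu) = K_\gamma \sin^2 \psi \leq K_\gamma \, H^2 y^2 \leq C \lambda^2 H^2.\]
Thus $|A|^2 + \Ric(\nu,\nu) \leq C_0 H^2$ on $\Sigma_0$, for a universal constant $C_0 \geq 1$.

The diameter of $\Sigma_0$ is at most $3L$. By \cite{ZY}, the first nonzero eigenvalue of its Laplacian is at least $\pi^2/(3L)^2 > L^{-2}$. We choose $H = C_0^{-1/2} L^{-1}$. Then the second variation is positive definite on functions of mean zero. Finally, $|\Sigma_0|/(4\pi\varepsilon L) \to 1$ as $\varepsilon \to 0$. \\

We fix $L$ and $\varepsilon$ as in Lemma \ref{tube}, with $\varepsilon$ so small that $H^2 \, |\Sigma_0| < 8\pi$. By strict stability and the implicit function theorem, every metric that is sufficiently close to $g_0$ near $\Sigma_0$ admits a stable constant mean curvature sphere close to $\Sigma_0$. It remains to place such a metric in an asymptotically flat manifold of small mass.

We first replace $\varphi$ by $\varphi + \delta \, z(1-z)$, where $\delta>0$ is small. Since $\Delta(z(1-z)) = -2$ on $\{K_\gamma=0\}$, the scalar curvature becomes strictly positive.

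Next, we make the ends round. The operator $-\Delta + K_\gamma$ is positive. By \cite[Section 1]{MS}, there is a smooth path of metrics $\gamma_t$ from $\gamma$ to a round metric, with fixed area form, along which $-\Delta + K$ remains positive. We may take the path to be constant near its endpoints. For positive functions $\varphi_t$ on $S^2$, the scalar curvature of $\gamma_t + \varphi_t^2 \, dt^2$ is
\[2 \, \varphi_t^{-1} \, (-\Delta_{\gamma_t} \varphi_t + K_{\gamma_t} \, \varphi_t) - \frac{1}{4} \, \varphi_t^{-2} \, |\partial_t \gamma_t|^2.\]
This is positive if $\varphi_t$ is a large multiple of the first eigenfunction. Where $\gamma_t$ is constant, the condition on $\varphi_t$ is convex, so we can interpolate between any two choices. We insert such a collar at each end of the tube, away from $\Sigma_0$. The result is a metric $\gamma_t + \varphi_t^2 \, dt^2$ on $S^2 \times \mathbb{R}$ with $R>0$ and with area form independent of $t$. For $|t| \geq T$, it is a round cylinder of radius $r_0 = \sqrt{\varepsilon/2}$.

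We now restrict to $|t| \leq T+1$ and replace $\gamma_t$ by $e^{2\delta' t} \, \gamma_t$, where $\delta'>0$ is small. The scalar curvature remains positive, and every slice becomes strictly mean convex. Near both boundary components, the metric has the form
\[\frac{dr^2}{1 - 2\mu(r)/r} + r^2 \, g_{S^2}, \qquad 0 < 2\mu(r) < r,\]
with $r$ close to $r_0$. Its scalar curvature is $4\mu'/r^2$, so $\mu'>0$. At each end, we continue $\mu$ as a smooth nondecreasing function with $0 \leq 2\mu < r$. At the inner end, we let $\mu$ vanish near $r=0$. At the outer end, we let $\mu$ be equal to a constant $m \in (0,r_0]$ for large $r$.

This defines a metric on $\mathbb{R}^3$ with $R \geq 0$ that agrees with the Schwarzschild metric of mass $m$ near infinity. The complement of a point is foliated by strictly mean convex spheres. By the maximum principle, there are no closed minimal surfaces. If $\delta$ and $\delta'$ are sufficiently small, there is a stable constant mean curvature sphere $\Sigma$ close to $\Sigma_0$, with $|\Sigma| \geq 2\pi\varepsilon L$ and $H^2 \, |\Sigma| \leq 8\pi$. Hence
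\[m_H(\Sigma) \geq \frac{1}{2} \sqrt{\frac{\varepsilon L}{8}} = \frac{\sqrt{L}}{4} \, r_0 \geq \frac{\sqrt{L}}{4} \, m.\]
Since $L$ is arbitrary, Theorem \ref{thm1} follows.

\end{document}
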